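\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\av}{\operatorname{av}}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}

\title{Optimal local and uniform rates for\\ multivariate interval censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating a $d$-variate distribution function with bounded density at a fixed point, from interval censored data. If $m$ coordinates are inspected twice, at times which can be arbitrarily close, and the others once, the rate is $n^{-1/3}(\log n)^{(2d-2-m)/3}$. Locally uniform estimation costs exactly a further factor $(\log n)^{1/3}$. For bivariate current status data with positive H\"older continuous densities, we prove that the maximum likelihood estimator (MLE) attains the locally uniform rate up to a power of $\log n$, and that the smoothed MLE of the density is asymptotically normal.
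\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_d)$ be a vector of hidden event times, with distribution function $F_0$ on $[0,1]^d$, and fix $0\le m\le d$. Each of the first $m$ coordinates is inspected at two times $T_i<U_i$, and each of the others at one time $U_i$. The vector $W$ of all inspection times is independent of $X$. It has a density $h$ on
\[
\{(t,u):0<t<u<1\}^m\times(0,1)^{d-m},
\]
which is assumed throughout to be bounded away from zero and infinity. The inspection times cut the cube into $3^m2^{d-m}$ boxes, and an observation consists of $W$ and the box containing $X$. The task is to estimate $F_0$ from $n$ independent observations.

For $m=0$ this is the \emph{multivariate current status model}, and for $m=d$ it is \emph{multivariate interval censoring, case 2}, with non-separated inspection times. We also consider the reduced data $(W,\Delta)$, where
\begin{equation}\label{reduced}
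\Delta=1_{\{X\in R(W)\}},\qquad R(W)=\prod_{i\le m}(T_i,U_i]\times\prod_{i>m}[0,U_i].
\end{equation}
For $m=d$ these form the \emph{in-out model} of \cite{Song}.

In dimension one the best rate at a fixed point is known. It is $n^{-1/3}$ for current status data \cite{GrWe} and $(n\log n)^{-1/3}$ for case 2. The latter rate is attained by a histogram-type estimator of Birg\'e \cite{Birge}. Groeneboom and Ketelaars \cite{GK} derived its limit distribution and gave a local minimax bound with an explicit constant. Their calculations show where the logarithm comes from: every dyadic range of interval lengths carries the same amount of information, and Birg\'e's harmonic weights collect all these contributions.

Much less is known for $d\ge2$. For the bivariate current status and in-out models Song \cite{Song} proved local minimax lower bounds of order $n^{-1/3}$; see the account in \cite{GW}. Groeneboom \cite{Gr13} constructed an estimator with this rate for bivariate current status data, under additional smoothness of $F_0$. He pointed out that in the bivariate current status and interval censoring models even the rate to be expected of reasonable estimators is unknown, and left the local rate of the MLE as an open problem. For the MLE, Gao and Wellner \cite{GW} obtained the Hellinger rate $n^{-1/3}(\log n)^{(5d-4)/6}$ in the current status model. Monotonicity turns this into a uniform bound, but at the cost of a power of $n$.

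We determine the optimal rates for all $d$ and $m$. Put $L=\log n$ and
\begin{equation}\label{rate}
\gamma_n=n^{-1/3}L^{(2d-2-m)/3}.
\end{equation}
Over distributions with a density bounded by a constant $D>1$, the minimax risk at an interior point is of exact order $\gamma_n$. In the supremum norm on an interior cube it is of exact order $\gamma_nL^{1/3}$. This holds for both the full and the reduced data (sections \ref{sec:minimax} and \ref{sec:Birge}). Thus Song's bound is not sharp for bivariate current status data, where the rate is $n^{-1/3}L^{2/3}$. In the non-separated bivariate case 2 and in-out models two logarithmic effects cancel, and the rate is exactly $n^{-1/3}$.

In section \ref{sec:MLE} we show that for bivariate current status data the MLE attains the uniform rate, and hence the rate at every prescribed interior point, up to a power of $L$. A limit theorem for the smoothed MLE follows in section \ref{sec:SMLE}.

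The principle of \cite{Birge} and \cite{GK}, that all scales should get equal weight, is used three times. Applied to the lengths of the observation intervals, it gains a logarithm for each doubly inspected coordinate. Applied to the shapes of boxes of a given volume, it reveals a loss which has no analogue in dimension one. Finally, we apply it to the optimality conditions of the MLE, where it takes the place of the convex minorant characterization.

Below, $|\cdot|$ denotes length or volume for sets, and $|j|=j_1+\dots+j_d$ for vectors of nonnegative integers. The positive constants $C$ and $c$ can change from line to line but do not depend on $n$, which is taken sufficiently large.

\section{A local minimax result}\label{sec:minimax}

Suppose that $F_0$ has a density $f_0\ge f_*>0$, and let $0<\eta<f_*$. Choose a $C^\infty$ function $\psi$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$, with $|\psi'|\le3$. For $z\in(0,1)^d$ and a large integer $N$ we perturb $F_0$ by
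\[
\phi_{N,z}(x)=3^{-d}\eta\,2^{-N}\sum_{j\in\Lambda_N}\prod_{i=1}^d\psi\bigl(2^{j_i}(x_i-z_i)\bigr),
\]
where $\Lambda_N=\{j:|j|=N,\ \min_ij_i\ge N/(2d)\}$. Sums over dyadic boxes of equal volume are familiar from discrepancy theory \cite{Roth}. The summands all peak at $z$, but their mixed derivatives $\partial_1\cdots\partial_d$ are nonzero on disjoint sets. So $F_0+\phi_{N,z}$ belongs to the set $\mathcal U$ of distribution functions whose density differs from $f_0$ by a $C^\infty$ function bounded by $\eta$, and
\begin{equation}\label{height}
\phi_{N,z}(z)\asymp2^{-N}N^{d-1}.
\end{equation}

\begin{theorem}\label{th:lower}
Let the infima below be over all estimators based on the full data, with $h$ known.
\begin{enumerate}
\item[(i)] For each $z\in(0,1)^d$ there are $F_n\in\mathcal U$ such that
\[
\liminf_{n\to\infty}\gamma_n^{-1}\inf_{G_n}\max_{F\in\{F_0,F_n\}}E_F|G_n-F(z)|>0.
\]
\item[(ii)] For each compact $Q\subset(0,1)^d$ with nonempty interior,
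\[
\liminf_{n\to\infty}\bigl(\gamma_nL^{1/3}\bigr)^{-1}\inf_{G_n}\sup_{F\in\mathcal U}E_F\sup_Q|G_n-F|>0.
\]
\end{enumerate}
\end{theorem}

We use the inequalities of Le Cam and Fano; see Lemma 2.1 of \cite{GK} and Chapter 2 of \cite{Tsy}.

\begin{lemma}\label{lem:LeCam}
If two laws have Hellinger distance $H$ and a real parameter differs by $a$ between them, then every estimator based on $n$ observations has mean absolute error at least $\frac14|a|(1-H^2)^{2n}$ under one of them. If $J$ laws all have Kullback--Leibler divergence at most $\frac12\log J$ from a common law, then every rule for identifying them has average error probability at least $\frac12-\log2/\log J$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $\chi^2$ be the chi-square divergence of the law of one observation under $F_0+\phi_{N,z}$ from its law under $F_0$. It bounds both $H^2$ and the Kullback--Leibler divergence. Writing $\phi_{N,z}(B)$ for the increment over a box $B$, we have
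\[
\chi^2\le C\int\sum_B\frac{\phi_{N,z}(B)^2}{|B|}\,dw
\le C4^{-N}\sum_{j,k\in\Lambda_N}\prod_{i=1}^d|\beta_i(j_i,k_i)|,
\]
where $B$ runs through the boxes determined by $w$, and
\[
\beta_i(a,b)=\int\sum_I\frac{\psi_a(I)\psi_b(I)}{|I|}.
\]
Here the integral is over the inspection times of coordinate $i$, the sum is over the two or three intervals they determine, and $\psi_a(I)$ is the increment of $\psi(2^a(\cdot-z_i))$ over $I$.

Let $a\le b$. Only intervals with an endpoint within $2^{-b}$ of $z_i$ contribute. Those adjacent to $0$ or $1$ have length bounded below and contribute $O(2^{-b})$. The middle interval, present if $i\le m$, contributes at most
\[
C2^{-b}\int_0^1\frac{\min(1,2^bs)}{s}\,ds\le CN2^{-b}.
\]
Since $\sum_i\max(j_i,k_i)=N+\frac12\|j-k\|_1$, it follows that
\begin{equation}\label{chi}
\chi^2\le C8^{-N}N^m\sum_{j,k\in\Lambda_N}2^{-\|j-k\|_1/2}\le C8^{-N}N^{d-1+m}.
\end{equation}

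For (i), take the smallest $N$ with $8^N\ge nL^{d-1+m}$. Then $n\chi^2\le C$ and (\ref{height}) is of order $\gamma_n$, so Le Cam's inequality applies.

For (ii), take the smallest $N$ with $8^N\ge AnL^{d-2+m}$, for a large constant $A$. Then $n\chi^2\le CL/A$ uniformly in $z\in Q$, and (\ref{height}) is of order $\gamma_nL^{1/3}$. The support of $\phi_{N,z}$ lies in a cube of side $2^{1-N/(2d)}$. Hence there are at least $c2^{N/2}\ge n^{1/7}$ points of $Q$ for which the supports are disjoint, and Fano's inequality gives the result.
\end{proof}

The pure second derivatives of the perturbations are not uniformly bounded. So there is no conflict with the rate $n^{-1/3}$ obtained in \cite{Gr13} for a twice differentiable $F_0$.

\section{An estimator of Birg\'e's type}\label{sec:Birge}

The upper bound uses only the reduced data $(W_l,\Delta_l)$, $1\le l\le n$, of (\ref{reduced}). Write $R_l=R(W_l)$. For a function $\kappa$ of the inspection times, the statistic
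\begin{equation}\label{oracle}
\frac1n\sum_{l=1}^n\frac{\kappa(W_l)}{h(W_l)}\Delta_l
\quad\text{has mean}\quad\int\Phi\,dF,\qquad
\Phi(x)=\int\kappa(w)1_{R(w)}(x)\,dw.
\end{equation}
We want $\Phi$ to be close to the indicator of $[0,z]=\prod_i[0,z_i]$, while $\int\kappa^2|R|\,dw$, which controls the variance, stays small.

First consider a single coordinate $i$. For $j\ge0$ let $a_j$ and $b_j$ be the uniform densities on
\[
A_j=(2^{-j-2}z_i,\,2^{-j-1}z_i)\qquad\text{and}\qquad B_j=z_i-A_j.
\]
If $i>m$, put $\kappa^i_j(u)=b_j(u)$. If $i\le m$, put $\kappa^i_j(t,u)=a_j(t)b_j(u)$ for $j=0,1$, and
\begin{equation}\label{harmonic}
\kappa^i_j(t,u)=\frac1{\lfloor j/2\rfloor}\sum_{0\le k<\lfloor j/2\rfloor}
\bigl\{a_j(t)a_k(u)+a_k(t)b_k(u)+b_k(t)b_j(u)\bigr\},\quad j\ge2.
\end{equation}
Each term cuts the stretch from $A_j$ to $B_j$ into three parts, so all terms estimate the same quantity. Averaging over $k$ is a dyadic form of Birg\'e's harmonic weighting.

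We combine the coordinates by Smolyak's construction \cite{Smolyak}. With $\kappa^i_{-1}=0$, let
\begin{equation}\label{kernel}
\kappa=\sum_{j:\,s(j)\le S}\ \bigotimes_{i=1}^d\bigl(\kappa^i_{j_i}-\kappa^i_{j_i-1}\bigr),\qquad
s(j)=\frac{2^{|j|}}{\pi(j)},\quad\pi(j)=\prod_{i\le m}(j_i+1)^{1/2}.
\end{equation}
The factor $\pi(j)$ refines the resolution for those shapes for which (\ref{harmonic}) reduces the variance most.

\begin{lemma}\label{lem:kernel}
Let $a=d-1-m/2$ and $S=(nL^a/p)^{1/3}$, where $2\le p\le L$. Uniformly for $z$ in a compact subset of $(0,1)^d$,
\[
\|\Phi-1_{[0,z]}\|_1\le CL^a/S,\qquad\int\kappa(w)^2|R(w)|\,dw\le CSL^a,\qquad\sup|\kappa|\le n^{1/2}L^C.
\]
\end{lemma}

The statistic (\ref{oracle}) involves $h$. We avoid this by choosing the weights through a convex minimization. This is minimax linear estimation in the sense of \cite{Donoho}; comparison of such weights with inverse density weights is also used in \cite{HW}.

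\begin{definition}
For $p\ge2$ let $\tilde F_{n,p}(z)=\sum_l\omega_l\Delta_l$, where $\omega\in\mathbb R^n$ minimizes the strictly convex function
\[
J_p(\omega)=\Bigl\|\sum_l\omega_l1_{R_l}-1_{[0,z]}\Bigr\|_1^2+p\sum_l\omega_l^2|R_l|+p^2\max_l\omega_l^2.
\]
For compact $Q\subset(0,1)^d$, fix a $1/n$-net of $Q$ in the maximum norm, with at most $n^d$ points. Let $\tilde F_n(z)$ be the value of $\tilde F_{n,L}$ at a point of the net nearest to $z$.
\end{definition}

\begin{theorem}\label{th:upper}
Let $Q\subset(0,1)^d$ be compact. There is a constant $C$, depending only on $d$, $Q$ and $\inf h$, such that for every $F$ with density at most $D$, every $z\in Q$ and $2\le p\le L$,
\[
\bigl\{E_F|\tilde F_{n,p}(z)-F(z)|^p\bigr\}^{1/p}\le CDp^{1/3}\gamma_n,\qquad
E_F\sup_Q|\tilde F_n-F|\le CD\gamma_nL^{1/3}.
\]
\end{theorem}

The proofs are in the Appendix. Taking $p=2$ here, and $f_0\equiv1$ and $\eta<\min(1,D-1)$ in Theorem \ref{th:lower}, we obtain the minimax rates announced in the introduction. The estimators require no binwidth and no knowledge of $h$ or $D$.

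\section{The maximum likelihood estimator}\label{sec:MLE}

In this section and the next, $d=2$ and $m=0$. An observation consists of an inspection point $(x,y)$ and $\delta=(1_{\{X_1\le x\}},1_{\{X_2\le y\}})$. Its law is $P$, and $\PP_n$ is the empirical measure. The four quadrant probabilities are
\[
p^F_{11}=F(x,y),\quad p^F_{10}=F(x,1)-F(x,y),\quad p^F_{01}=F(1,y)-F(x,y),
\]
and $p^F_{00}=1-p^F_{11}-p^F_{10}-p^F_{01}$. An MLE $\hat F_n$ maximizes $\PP_n\log p^F$ over all distribution functions on the square. It is not unique, and our results hold for every version. We write $\hat\mu$ and $\mu_0$ for the measures of $\hat F_n$ and $F_0$, and
\[
p=p^{F_0},\qquad\hat p=p^{\hat F_n},\qquad\xi=\hat p-p,\qquad g=\xi_{11}=\hat F_n-F_0.
\]

\begin{theorem}\label{th:MLE}
Let $f_0$ and $h$ be continuous and strictly positive on $[0,1]^2$, and let $Q\subset(0,1)^2$ be compact.
\begin{enumerate}
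\item[(i)] For each $\zeta>0$, with probability tending to one,
\[
\sup_Q|\hat F_n-F_0|\le n^{-1/3+\zeta}.
\]
\item[(ii)] If $f_0$ and $h$ are H\"older continuous with exponent $\beta\in(0,1]$, then, with probability tending to one,
\[
\sup_Q|\hat F_n-F_0|\le n^{-1/3}(\log n)^{30/\beta}.
\]
\end{enumerate}
The same bounds hold for all four functions $\xi_\delta$.
\end{theorem}

Three obstacles stand in the way of a proof.
\begin{enumerate}
\item[(1)] There is no explicit representation of the MLE. We only know that moving its mass cannot increase the likelihood.
\item[(2)] Moving mass inside a small rectangle changes the distribution function far outside it, unless both marginals of the moved mass are kept. These marginals are rough and depend on the data.
\item[(3)] The resulting inequalities therefore relate the error inside a rectangle to the equally unknown error on its boundary.
\end{enumerate}
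The following three lemmas address these points in order. Fix $\tau\in(0,\frac14)$, put $C_0=\sup f_0+4$, and let
\[
\e=n^{-1/3}L^2,\qquad\bar p=p\vee\e.
\]
We denote the Lebesgue average over a set $R$ by $\av_R$.

\begin{definition}
Let $I=(x_1,x_2]$ and $J=(y_1,y_2]$ have endpoints in $[\tau,1-\tau]$. The strips $I\times[0,1]$ and $[0,1]\times J$ and the interior rectangle $I\times J$ are called \emph{admissible} if their area is at least $n^{-1/3}$. A \emph{rearrangement} of $\hat F_n$ in such a set $R$ is a distribution function $F^*$, obtained by replacing $\hat\mu|_R$ by a measure on $R$ with, respectively, the same $y$-marginal, the same $x$-marginal, or both marginals the same. The function $v=\hat p-p^{F^*}$ then vanishes outside $R$.
\end{definition}

\begin{lemma}\label{lem:score}
On events $\Omega_n$ with probability tending to one, the following holds.
\begin{enumerate}
\item[(i)] We have $\int\sum_\delta(\sqrt{\hat p_\delta}-\sqrt{p_\delta})^2\,dx\,dy\le\e^2$, and $\xi_\delta^2\le C\e\bar p_\delta$ at all points with at least one coordinate in $[\tau,1-\tau]$.
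\item[(ii)] For all admissible $R$ with $\hat\mu(R)\le C_0|R|$, all rearrangements in $R$ and all $\theta\in(0,1)$,
\[
\av_R\sum_\delta\frac{hv_\delta\xi_\delta}{\bar p_\delta}\le\theta\av_R\sum_\delta\frac{v_\delta^2}{\bar p_\delta}+\frac{C\e^2L}{\theta}.
\]
\end{enumerate}
\end{lemma}

We next choose the rearrangements. For a function $\phi$ on the closure of $I$, let $\nabla_I\phi$ be $\phi$ minus its linear interpolant between the endpoints. For functions of two variables, $\nabla_I$ acts on $x$ and $\nabla_J$ on $y$. Let $\sigma_I$ be the measure given by
\[
\sigma_I(\phi)=\av_I\phi+\phi(x_1)+\phi(x_2).
\]
For a fixed $x_0\in[\tau,1-\tau]$ we regard $\xi(x)=(\xi_\delta(x,\cdot))_\delta$, and likewise $v(x)$, as elements of the Hilbert space with norm
\begin{equation}\label{Hnorm}
\|u\|^2=\int_0^1\sum_\delta u_\delta(y)^2\frac{h(x_0,y)}{\bar p_\delta(x_0,y)}\,dy.
\end{equation}
Let $\operatorname{osc}(r)$ be the largest oscillation of $f_0$ or $h$ over a square of side $2r$.

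\begin{lemma}\label{lem:rearr}
Let $|I|,|J|\le2r$ and $\operatorname{osc}(r)\le\theta$, where $\theta$ is sufficiently small.
\begin{enumerate}
\item[(i)] There is a rearrangement in $I\times[0,1]$ such that
\[
\|v(x)-\nabla_I\xi(x)\|\le C\theta\bigl(\|\xi(x_1)\|+\|\xi(x_2)\|\bigr),\qquad x\in I.
\]
\item[(ii)] If $|g|\le\theta|R|$ on the closure of $R=I\times J$, there is a rearrangement in $R$ such that
\[
\av_R\,(v_{11}-\nabla_I\nabla_Jg)^2\le C\theta^2(\sigma_I\otimes\sigma_J)(g^2).
\]
\end{enumerate}
\end{lemma}

The last lemma is deterministic, and is the main step. Write
\[
[\phi]_b^2=\av_{[-b,b]}\|\phi\|^2,\qquad[G]_{b,\ell}^2=\av_{[-b,b]\times[-\ell,\ell]}G^2.
\]

\begin{lemma}\label{lem:local}
There are absolute constants $c_*$ and $C$ with the following property. Let $0<\alpha\le\frac12$, $0\le\theta\le c_*\alpha^8$, $\eta\ge0$ and $b,\ell\in(0,1]$.
\begin{enumerate}
\item[(i)] Let $\phi$ be a bounded measurable function from $[-1,1]$ to a separable Hilbert space. If
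\[
\av_I\langle\phi,\nabla_I\phi\rangle\le\theta\sigma_I(\|\phi\|^2)+\eta
\]
for all subintervals with $|I|\ge b$, then $[\phi]_b^2\le C\alpha^{-5}b^{-\alpha}(\eta+[\phi]_1^2)$.
\item[(ii)] Let $G$ be a bounded measurable real function on $[-1,1]^2$. If
\[
\av_{I\times J}(G\,\nabla_I\nabla_JG)\le\theta(\sigma_I\otimes\sigma_J)(G^2)+\eta
\]
for all subintervals with $|I|\ge b$ and $|J|\ge\ell$, then
\[
[G]_{b,\ell}^2\le C\alpha^{-10}(b\ell)^{-\alpha}\Bigl(\eta+\sup_{b\le\rho\le1}[G]_{\rho,1}^2+\sup_{\ell\le\rho\le1}[G]_{1,\rho}^2\Bigr).
\]
\end{enumerate}
\end{lemma}

The idea behind this lemma is as follows. For a single interval the form $\av_I(\phi\nabla_I\phi)$ has no sign, but its integral over all translates of $I$ is symmetric and nonnegative. We integrate over the translates in a window around the origin which is much longer than $I$, and then sum over the dyadic window sizes $\rho$, with weights $\rho^\alpha$. For $\alpha=1/L$ all relevant scales get comparable weight, as in Birg\'e's estimator. After adding a multiple of the global mean square, the resulting form dominates the local mean square at every scale. It is also so nearly symmetric that the tensor product of two such forms is still positive, which is what we need in two dimensions.

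The proofs of the lemmas and of Theorem \ref{th:MLE} are in the Appendix.

\section{The smoothed maximum likelihood estimator}\label{sec:SMLE}

The uniform bound makes it possible to treat linear functionals of the MLE on shrinking windows, in the spirit of section 6 of \cite{GK} and section 3 of \cite{Gr13}. Let $k$ be a symmetric probability density with support $[-1,1]$, twice continuously differentiable on $\mathbb R$. Define
\[
\hat f_{n,b}(z)=\frac1{b^2}\int k\Bigl(\frac{z_1-x}b\Bigr)k\Bigl(\frac{z_2-y}b\Bigr)\,d\hat F_n(x,y),
\]
and let $f_b(z)$ be the same integral with respect to $F_0$.

\begin{theorem}\label{th:SMLE}
Let $f_0$ and $h$ be Lipschitz and strictly positive on $[0,1]^2$, let $z\in(0,1)^2$, and put $w=h\sum_\delta1/p_\delta$. If $n^{-1/6}L^{61}\le b=b_n\le n^{-1/11}$, then
\[
\sqrt{nb^6}\,\bigl\{\hat f_{n,b}(z)-f_b(z)\bigr\}\stackrel{\mathcal D}\longrightarrow
N\biggl(0,\frac{\{\int k'(u)^2\,du\}^2}{w(z)}\biggr).
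\]
\end{theorem}

For twice continuously differentiable $f_0$, the choice $b\asymp n^{-1/10}$ gives the rate $n^{-1/5}$. The theorem also shows that the exponent $1/3$ in Theorem \ref{th:MLE} cannot be improved for any positive Lipschitz $f_0$ and $h$. Indeed, integration by parts bounds $|\hat f_{n,b}(z)-f_b(z)|$ by $Cb^{-2}$ times the supremum of $|g|$ over the window. Taking $b=n^{-1/6}L^{61}$, we find that the supremum of $|\hat F_n-F_0|$ over any neighborhood of $z$ exceeds $n^{-1/3}L^{-62}$ with probability tending to one.

\section{Summary}

The minimax rate at a point is given by (\ref{rate}) for current status data, non-separated case 2 data, their combinations and the in-out model, in every dimension. Each dimension after the first costs a factor $(\log n)^{2/3}$, and each doubly inspected coordinate gains a factor $(\log n)^{1/3}$. Locally uniform estimation costs a further $(\log n)^{1/3}$. These rates are attained by linear estimators which do not use the observation density.

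For the MLE our results are less complete. They concern bivariate current status data, where we obtain the exact power of $n$ in the locally uniform rate. We do not obtain the sharp power of $\log n$, or a limit distribution for the unsmoothed estimator. The proof does not carry over to $d\ge3$, because a discrete measure on a box is then typically determined by its $(d-1)$-dimensional marginals, which leaves no room for a rearrangement.

\section{Appendix}

We begin with the results of section \ref{sec:Birge}.

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Increasing one coordinate of $j$ by one multiplies $s(j)$ by a factor in $[\sqrt2,2]$. We first show that, for integers $q\ge1$,
\begin{equation}\label{shell}
\sum_{j:\,2^q\le s(j)<2^{q+1}}\frac1{\pi(j)}\le Cq^a.
\end{equation}
In this sum $q\le|j|\le2q+2$. Split it according to the position of a largest coordinate. That coordinate is at least $q/d$ and, given the others, takes at most two values. It yields a factor $Cq^{-1/2}$ if its position is at most $m$, and a factor $C$ otherwise. Summing over any other coordinate yields $Cq^{1/2}$ or $Cq$, respectively. The product is $Cq^{d-1-m/2}$ in both cases.

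Let $\Phi^i_j$ be the univariate function associated with $\kappa^i_j$ as in (\ref{oracle}), and put $\Phi^i_{-1}=0$. With $T$ uniform on $A_j$ and $U$ uniform on $B_j$, it equals $\Pr(T<x\le U)$ if $i\le m$, and $\Pr(x\le U)$ if $i>m$. So $\Phi^i_j$ increases almost everywhere to $1_{[0,z_i]}$, and $\int(\Phi^i_j-\Phi^i_{j-1})\le C2^{-j}$. The products $\prod_i(\Phi^i_{j_i}-\Phi^i_{j_i-1})(x_i)$ are nonnegative and add up to $1_{[0,z]}$ almost everywhere, and those with $s(j)\le S$ add up to $\Phi$. Hence, by (\ref{shell}),
\[
\|\Phi-1_{[0,z]}\|_1\le C\sum_{s(j)>S}2^{-|j|}=C\sum_{s(j)>S}\frac1{s(j)\pi(j)}\le\frac{CL^a}S.
\]

Next write $\kappa=\sum_jc_j\bigotimes_i\kappa^i_{j_i}$, where
\[
c_j=\sum_{e\in\{0,1\}^d}(-1)^{|e|}1_{\{s(j+e)\le S\}}.
\]
These coefficients are bounded, and vanish outside $\Lambda=\{j:2^{-d}S<s(j)\le S\}$. Since $\kappa^i_j\le C2^{3j/2}$, the bound on $\sup|\kappa|$ follows.

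For $i>m$ the $\kappa^i_j$ are nonzero on disjoint sets, and $\int(\kappa^i_j)^2\le C2^j$. For $i\le m$ the rectangles $A_j\times A_k$ and $B_k\times B_j$, $k<j$, and $A_k\times B_k$ are all disjoint. On rectangles of the first two kinds $u-t\le2^{-k}$, so each of them contributes at most $C2^j/(j+1)^2$ to $\int(\kappa^i_j)^2(u-t)$. Only rectangles of the third kind are shared by different kernels. For $j\le l$ they contribute in total at most $C2^j/\{(j+1)(l+1)\}$ to $\int\kappa^i_j\kappa^i_l\,(u-t)$. Thus, for all $j$ and $l$,
\[
0\le\int\kappa^i_j\kappa^i_l\,(u-t)\,dt\,du\le C2^{-|j-l|/2}\Bigl(\frac{2^j}{j+1}\cdot\frac{2^l}{l+1}\Bigr)^{1/2}.
\]
Multiplying over the coordinates, and using $2\sqrt{xy}\le x+y$ and (\ref{shell}), we get
\[
\int\kappa^2|R|\,dw\le C\sum_{j\in\Lambda}\frac{2^{|j|}}{\pi(j)^2}=C\sum_{j\in\Lambda}\frac{s(j)}{\pi(j)}\le CSL^a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
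Write $\|Y\|_{(p)}=(E|Y|^p)^{1/p}$. For independent variables with $|Y_l|\le B$, Bernstein's inequality gives
\begin{equation}\label{Bern}
\Bigl\|\sum_l(Y_l-EY_l)\Bigr\|_{(p)}\le C\Bigl\{\Bigl(p\sum_lEY_l^2\Bigr)^{1/2}+pB\Bigr\}.
\end{equation}
Given the $W_l$, the bias of $\sum\omega_l\Delta_l$ is at most $D\|\sum\omega_l1_{R_l}-1_{[0,z]}\|_1$, and the mean of $\Delta_l$ is at most $D|R_l|$. So the conditional $L_p$ error is at most $CDJ_p(\omega)^{1/2}$. This is at most $CDJ_p(\omega^0)^{1/2}$, where $\omega^0_l=\kappa(W_l)/\{nh(W_l)\}$.

By Lemma \ref{lem:kernel}, $|\omega^0_l|\le B=n^{-1/2}L^C$, and $Z=\sum(\omega^0_l)^2|R_l|$ has mean at most $V=CSL^a/n$. Hence (\ref{Bern}) gives $\|Z\|_{(p)}\le C(V+pB^2)$. Moreover, $\sum\omega^0_l1_{R_l}(x)$ has mean $\Phi(x)$. Applying Minkowski's inequality, then (\ref{Bern}) for each $x$, and then the Cauchy--Schwarz inequality in $x$, we get
\[
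\biggl\|\int\Bigl|\sum_l\omega^0_l1_{R_l}(x)-\Phi(x)\Bigr|\,dx\biggr\|_{(p)}\le C\bigl(\sqrt{pV}+pB\bigr).
\]
Altogether,
\[
\|J_p(\omega^0)^{1/2}\|_{(p)}\le C\bigl(L^a/S+\sqrt{pV}+pB\bigr)\le Cp^{1/3}\gamma_n,
\]
which proves the first assertion. For $p=L$ the expected maximum error over the net is at most $n^{d/L}=e^d$ times the largest $L_p$ error. The second assertion follows, since $F$ is Lipschitz with constant $dD$.
\end{proof}

We now turn to the MLE.

\begin{proof}[Proof of Lemma \ref{lem:score}]
(i). Theorem 3.1 of \cite{GW} states, for $d=2$, that the Hellinger distance between $h\hat p$ and $hp$ is $O_p(n^{-1/3}L)$ if $f_0$ and $h$ are bounded away from zero and infinity on the square. This gives the first bound.

Let $x\in[\tau,1-\tau]$, $y\le\frac12$ and $a=|g(x,y)|>0$. Consider the rectangle with a corner at $(x,y)$, width $ca/(y+a)$ and height $ca$. We place it to the upper right of $(x,y)$ if $g(x,y)>0$, and to the lower left otherwise; in the latter case $a\le Cy$. For small $c$ it lies in the square, and $F_0$ varies on it by at most $a/2$. By the monotonicity of $\hat F_n$, we have $|\hat F_n^{1/2}-F_0^{1/2}|\ge ca/\sqrt{y+a}$ on this rectangle. Hence $a^4\le C\e^2(y+a)^2$, and so $a^2\le C\e(y\vee\e)\le C\e\bar p_{11}$.

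By symmetry, the second bound holds for both quadrants with $\delta_2=1$ if $y\le\frac12$, and for both with $\delta_2=0$ if $y\ge\frac12$. Taking $y=\frac12$ shows that the first marginal has error at most $C\sqrt\e$. Subtraction gives the bound for the remaining quadrants, for which $p_\delta\ge c$. The roles of $x$ and $y$ can be interchanged, which proves (i). At the same points we obtain
\begin{equation}\label{comparable}
\hat p\vee\e\asymp\bar p,\qquad\{\hat p<\e\}\subset\{p\le C\e\},\qquad
1-\frac p{\hat p\vee\e}=\frac\xi{\bar p}+O\Bigl(\frac\e{\bar p}\Bigr),
\end{equation}
and $\xi^2/\bar p\le C(\sqrt{\hat p}-\sqrt p)^2$.

(ii). We use two known results. First, the distribution functions on the unit square have bracketing entropy at most $Cu^{-1}\log^2(e/u)$ at level $u\le1$, in $L_2$ of Lebesgue measure \cite{Gao}; see also the appendix of \cite{GW}. Secondly, let a class of functions be bounded by a constant and satisfy $Pf^2\le\sigma^2$, and let $\mathcal J=\int_0^\sigma\{1+\log N_{[\,]}(s)\}^{1/2}ds$ be its bracketing integral in $L_2(P)$. Then, outside an event of probability $e^{-x}$,
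\begin{equation}\label{maximal}
\sup_f|(\PP_n-P)f|\le C\Bigl\{\frac{\mathcal J}{\sqrt n}+\frac{\mathcal J^2}{n\sigma^2}+\sigma\sqrt{\frac xn}+\frac xn\Bigr\}.
\end{equation}
This is Lemma 3.4.2 of \cite{VW}, combined with Talagrand's inequality in the form of \cite{Bousquet}.

Fix an admissible $R$ and put $\sigma_0=\e|R|^{1/2}$, so that $n\sigma_0^2\ge L^4$. Let $\mathcal G_R$ consist of the functions $1_Rv_\delta/(p^F_\delta\vee\e)$, where $v$ gives the quadrant masses of a signed measure of total variation at most $2C_0|R|$, and $F$ is a distribution function. We require $|v|\le C\bar p$ and $C^{-1}\bar p\le p^F\vee\e\le C\bar p$ on $R$. This class is uniformly bounded and contains $0$.

Split $R\times\{0,1\}^2$ into $O(L)$ pieces $R'\times\{\delta\}$, where $R'$ is a rectangle on which $\bar p_\delta$ is of constant order $a$, and $|R'|\le Ca|R|$. For an interior rectangle take $R'=R$. For a strip take dyadic bands in the distance to the end where $p_\delta$ vanishes, down to distance $\e$.

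On $R'$, the function $v_\delta$ is the difference of two quadrant mass functions bounded by $C|R|$, and $p^F_\delta$ is a quadrant mass function bounded by $Ca$. After scaling and reflection, the entropy bound applies to each of the three. (The brackets can be taken monotone. Passing to their one-sided limits changes them on null sets only, and covers quadrants with open sides.) Brackets of relative size $u$ for the three functions give a bracket for the ratio with root mean square width $Cu|R|/a$ on $R'$. Its $L_2(P)$ size on the piece is at most $Cu(|R|/a)(a|R'|)^{1/2}\le Cu|R|^{3/2}$. Combining the pieces, we get
\[
\log N_{[\,]}(s)\le CL+CL^{3/2}|R|^{3/2}s^{-1}\log^2(n/s),\qquad0<s\le C,
\]
for $\mathcal G_R$, and hence for the class $\mathcal G_R-\mathcal G_R$ of differences. For $\sigma_0\le\sigma\le C$ this gives
\[
\mathcal J\le C\bigl(\sigma L^{1/2}+L^{7/4}|R|^{3/4}\sigma^{1/2}\bigr)\le C\sqrt n\,\sigma_0\sigma.
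\]

Apply (\ref{maximal}) with $x=L^2$ to $O(L)$ dyadic values of $\sigma$, and to the $O(n^4)$ admissible sets whose endpoints lie on the grid dividing $[\tau,1-\tau]$ into $n$ equal parts. With probability tending to one, for all these sets,
\begin{equation}\label{noise}
|(\PP_n-P)f|\le C\sigma_0\bigl\{(Pf^2)^{1/2}+\sigma_0\bigr\},\qquad f\in\mathcal G_R-\mathcal G_R.
\end{equation}
Also $P(1_R1_{\{p\le C\e\}})\le C\sigma_0^2$. By Bernstein's inequality, a bound of the same order holds for $\PP_n$, for all these sets, with probability tending to one. Let $\Omega_n$ be the event on which these bounds and (i) hold. Every admissible set lies in a grid set of at most twice its area, so the bounds apply to functions supported on any admissible set.

Now let $F^*$ be a rearrangement in $R$, and put $f=v/(\hat p\vee\e)$. In a vertical strip, $p^{F^*}_\delta(x,y)$ lies between $\hat p_\delta(x_1,y)$ and $\hat p_\delta(x_2,y)$, so $|v|\le C\bar p$. The same holds for horizontal strips, and trivially for interior rectangles. Hence (\ref{noise}) applies to $f$. Differentiating the likelihood along the segment from $\hat F_n$ to $F^*$ gives
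\[
0\ge\PP_n\bigl(p^{F^*}/\hat p-1\bigr)\ge-\PP_nf-\PP_n\bigl(1_R1_{\{\hat p<\e\}}\bigr).
\]
With $V^2=\int_R\sum_\delta v_\delta^2/\bar p_\delta$, it follows that $-Pf\le C\sigma_0(V+\sigma_0)$. On the other hand, $\sum_\delta v_\delta=0$ and $\int_R1/\bar p_\delta\le CL|R|$. So (\ref{comparable}) and the Cauchy--Schwarz inequality give
\[
-Pf=\int_Rh\sum_\delta v_\delta\Bigl(1-\frac{p_\delta}{\hat p_\delta\vee\e}\Bigr)
=\int_R\sum_\delta\frac{hv_\delta\xi_\delta}{\bar p_\delta}+O\bigl(\sigma_0L^{1/2}V\bigr).
\]
Use $C\sigma_0L^{1/2}V\le\theta V^2+C'\sigma_0^2L/\theta$ and divide by $|R|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rearr}]
Let $R$ be the strip or the rectangle. Let $\lambda=\hat\mu(R)$, and let $A$ and $B$ be the marginal distribution functions of $\hat\mu|_R/\lambda$, chosen arbitrarily if $\lambda=0$. Define $\lambda_0,A_0,B_0$ likewise from $\mu_0$, and let $\Gamma$ be the copula \cite{Sklar} of $\mu_0|_R/\lambda_0$. Since $f_0(x,y)/f_0(x_1,y)=1+O(\theta)$ on $R$, this copula has a continuous density $1+O(\theta)$. Moreover $A_0(x)=s+O(\theta)$, where $s=(x-x_1)/|I|$.

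(i). Replace $\hat\mu|_R$ by the measure with distribution function $\lambda\Gamma(A_0(x),B(y))$. This keeps the $y$-marginal, and on $R$,
\[
F^*-F_0=g(x_1,y)+\lambda\{\Gamma(A_0,B)-\Gamma(A_0,B_0)\}+(\lambda-\lambda_0)\Gamma(A_0,B_0).
\]
Put $u=\xi(x_2)-\xi(x_1)$, so that $u_{11}=\lambda(B-B_0)+(\lambda-\lambda_0)B_0$. We have $\partial_2\Gamma(A_0(x),\cdot)=s+O(\theta)$ and $B_0(y)\le Cy$. Therefore
\[
|v_{11}-\nabla_I\xi_{11}|\le C\theta\bigl\{|u_{11}(y)|+|\lambda-\lambda_0|\,y\bigr\}.
\]
For $\delta=(0,1)$ both $v$ and $\nabla_I\xi$ only change sign. For $\delta_2=0$ the same argument, with masses counted from the top, gives the bound with $u_{10}$ and $1-y$. Finally $\lambda-\lambda_0=u_{11}(y)+u_{10}(y)$ for all $y$, so $|\lambda-\lambda_0|\le C\|u\|$. The weights in (\ref{Hnorm}) are of order $1/(y\vee\e)$ for $\delta_2=1$ and $1/\{(1-y)\vee\e\}$ for $\delta_2=0$, and the assertion follows.

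(ii). Now use $\lambda\Gamma(A(x),B(y))$, which keeps both marginals. Put $t=(y-y_1)/|J|$, $\Psi(\lambda,a,b)=\lambda\Gamma(a/\lambda,b/\lambda)$, and
\[
g^\circ(x,y)=g(x,y)-g(x_1,y)-g(x,y_1)+g(x_1,y_1).
\]
Then, on $R$,
\[
v_{11}=g^\circ-\bigl\{\Psi(\lambda,\lambda A,\lambda B)-\Psi(\lambda_0,\lambda_0A_0,\lambda_0B_0)\bigr\}.
\]
The arguments of $\Psi$ differ by $g^\circ(x_2,y_2)$, $g^\circ(x,y_2)$ and $g^\circ(x_2,y)$, each of which is $O(\theta\lambda_0)$. Along the segment joining them we thus have $a/\lambda=s+O(\theta)$ and $b/\lambda=t+O(\theta)$, and the gradient of $\Psi$ is $(-st,t,s)+O(\theta)$. The mean value theorem now gives the assertion, because
\[
\nabla_I\nabla_Jg=g^\circ(x,y)-tg^\circ(x,y_2)-sg^\circ(x_2,y)+st\,g^\circ(x_2,y_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
The proof combines a cutoff argument of Caccioppoli's type with a discrete Hardy inequality. Let $K\ge8$ be a power of two, to be chosen of order $\alpha^{-2}$. If $b>1/K$, then $[\phi]_b^2\le K[\phi]_1^2$ and $[G]_{b,\ell}^2\le K[G]_{1,\ell}^2$, and there is nothing to prove. The same applies to $\ell$, so we assume $b,\ell\le1/K$. Until the last step all functions are real and univariate. For a bilinear form we abbreviate $q(\phi,\phi)$ to $q(\phi)$.

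\emph{Step 1: a measure on intervals.} Let $\rho_j=2^{-j}$ and $r_j=\rho_j/K$, for $0\le j\le N$, where $N$ is the last index with $r_N\ge b$. Let $\chi$ equal $1$ on $[-\frac14,\frac14]$, vanish outside $[-\frac12,\frac12]$, and be linear in between. Put $w_j(u)=\chi(u/\rho_j)^2$. Let $\pi_j$ give weight $r_j^{-1}w_j(u)\,du$ to the interval $(u,u+r_j]$, which lies in $[-\rho_j,\rho_j]$ if $w_j(u)>0$. Define
\[
\pi=\sum_{j=0}^N\rho_j^\alpha\pi_j,\qquad q(\phi,\psi)=\int\av_I(\phi\nabla_I\psi)\,\pi(dI).
\]
A change of variables gives
\[
\int\av_I(\phi\nabla_I\psi)\,\pi_j(dI)=\frac1{r_j}\iint\phi(x)\{\psi(x)-\psi(x')\}\,t_j(x-x')W_j(x,x')\,dx\,dx'.
\]
Here $t_j(u)=r_j^{-1}(1-|u|/r_j)_+$, and $W_j(x,x')$ equals $w_j(x')$ for $x'<x$ and $w_j(x'-r_j)$ for $x'>x$. Let $W_j^s$ and $W_j^a$ be the symmetric and antisymmetric parts of $W_j$. The symmetric part contributes the nonnegative form
\[
\cE_j(\phi,\psi)=\frac1{2r_j}\iint\{\phi(x)-\phi(x')\}\{\psi(x)-\psi(x')\}\,t_jW_j^s\,dx\,dx'.
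\]
Put
\[
\cM(\phi,\psi)=K\av_{[-1,1]}(\phi\psi),\qquad\cN=\cM+\sum_{j=0}^N\rho_j^\alpha\cE_j,\qquad
\cV(\phi)=K\sum_{j=0}^N\rho_j^\alpha[\phi]_{\rho_j}^2.
\]
The definitions give
\begin{equation}\label{easy}
\int\pi(dI)\le\frac{CK}\alpha,\qquad\int\sigma_I(\phi^2)\,\pi(dI)\le C\cV(\phi),\qquad\cN(\phi)\le C\cV(\phi).
\end{equation}
If $|x-x'|\le r_j$, the square roots of $W_j(x,x')$ and $W_j(x',x)$ differ by at most $4/K$. Hence $|W_j^a|\le4K^{-1}(W_j^s)^{1/2}$. Since $t_jW_j^s$ vanishes outside $[-\rho_j,\rho_j]^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{anti}
|(q+\cM-\cN)(\phi,\psi)|\le8K^{-1}\cV(\phi)^{1/2}\cN(\psi)^{1/2}.
\end{equation}

\emph{Step 2: the form $\cN$ controls all scales.} On $[-r_j/4,r_j/4]^2$ we have $W_j^s=1$ and $t_j\ge1/(2r_j)$. So the variance of $\phi$ under the uniform law on $[-r_j/4,r_j/4]$ is at most $8\cE_j(\phi)$. Splitting $\phi$ into its mean on this interval and the remainder, we get
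\[
[\phi]_{r_j/8}\le[\phi]_{r_j/4}+4\cE_j(\phi)^{1/2}.
\]
Also $[\phi]_\rho^2\le4\cM(\phi)$ for $\rho\ge r_0/4$. Thus, whenever $1\ge2^{-i}\ge r_N$,
\[
[\phi]_{2^{-i}}\le2\cM(\phi)^{1/2}+4\sum_{j\le\min(i,N)}\cE_j(\phi)^{1/2}.
\]
Multiply by $2^{-i\alpha/2}$ and apply Young's convolution inequality. This gives $\sum_i2^{-i\alpha}[\phi]_{2^{-i}}^2\le C\alpha^{-2}\cN(\phi)$, where the sum is over the same $i$. As $r_N/2<b\le r_N$, we conclude that
\begin{equation}\label{Hardy}
\cV(\phi)\le CK\alpha^{-2}\cN(\phi),\qquad[\phi]_b^2\le C\alpha^{-2}b^{-\alpha}\cN(\phi),
\end{equation}
with $C$ independent of $K$.

The form $\cN$ is an inner product on $L_2[-1,1]$, equivalent to the usual one. By (\ref{anti}) and (\ref{Hardy}),
\[
(q+\cM)(\phi,\psi)=\cN\bigl(\phi,(1+E)\psi\bigr)
\]
for an operator $E$ whose norm with respect to $\cN$ is at most $C/(\alpha\sqrt K)$. We fix $K\asymp\alpha^{-2}$ such that $\|E\|\le\frac14$.

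\emph{Step 3: conclusion.} The inequalities for quadratic forms extend to Hilbert-valued functions by summing over an orthonormal basis. Integrating the hypothesis of (i) with respect to $\pi$, and using (\ref{easy}) and (\ref{Hardy}), we get
\[
\tfrac34\cN(\phi)\le q(\phi)+\cM(\phi)\le C\theta\alpha^{-4}\cN(\phi)+C\alpha^{-3}\eta+K[\phi]_1^2.
\]
For small $c_*$ the first term on the right can be absorbed on the left, and (i) follows from (\ref{Hardy}).

For (ii), let primes denote the same objects with $\ell$ in place of $b$. Give $L_2([-1,1]^2)$ the inner product $\cN\otimes\cN'$. We have $\|(1+E)\otimes(1+E')-1\|\le\frac9{16}$, and
\[
(q+\cM)\otimes(q'+\cM)=q\otimes q'+(q+\cM)\otimes\cM+\cM\otimes(q'+\cM)-\cM\otimes\cM.
\]
It follows that
\begin{equation}\label{tensor}
\tfrac7{16}(\cN\otimes\cN')(G)\le(q\otimes q')(G)+\tfrac54(\cN\otimes\cM)(G)+\tfrac54(\cM\otimes\cN')(G).
\end{equation}
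Moreover,
\[
(q\otimes q')(G)=\iint\av_{I\times J}(G\,\nabla_I\nabla_JG)\,\pi(dI)\,\pi'(dJ).
\]
This is clear for finite sums of product functions. It extends by continuity in $L_2$, since the measure $\int\sigma_I\,\pi(dI)$ has a bounded density.

Inequalities between nonnegative forms are preserved under tensor products. So the hypothesis, (\ref{easy}) and (\ref{Hardy}) give
\begin{align*}
(q\otimes q')(G)&\le C\theta\alpha^{-8}(\cN\otimes\cN')(G)+C\alpha^{-6}\eta,\\
(\cN\otimes\cM)(G)&\le C\alpha^{-5}\sup_{b\le\rho\le1}[G]_{\rho,1}^2,\\
[G]_{b,\ell}^2&\le C\alpha^{-4}(b\ell)^{-\alpha}(\cN\otimes\cN')(G),
\end{align*}
and the analogous bound for $\cM\otimes\cN'$. Combining these with (\ref{tensor}) proves (ii), if $c_*$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:MLE}]
Choose $\tau$ such that $Q\subset[2\tau,1-2\tau]^2$, and work on $\Omega_n$. Let $\nu=9$ in case (i) and $\nu=9/\beta$ in case (ii), and put
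\[
r=L^{-\nu},\qquad\alpha=\max\{\operatorname{osc}(r)^{1/9},1/L\},\qquad\theta=\alpha^9.
\]
Then $\alpha\to0$ and $\theta\ge\max\{\operatorname{osc}(r),r,L^{-9}\}$. Any fixed multiple of $\theta$ is eventually below $c_*\alpha^8$. In case (ii) we have $\alpha=O(1/L)$, so that $n^\alpha=O(1)$.

Suppose that $\tau\le\tau'\le2\tau$, $n^{-1/3}\le M\le n^{-1/7}$ and
\begin{equation}\label{apriori}
\max_\delta|\xi_\delta|\le M\quad\text{on }[\tau',1-\tau']^2.
\end{equation}
We show in three steps that, with $C$ independent of $M$ and $\tau'$,
\begin{equation}\label{improved}
\max_\delta|\xi_\delta|\le CM/L+Cn^\alpha L^{3\nu/2+14}\e\quad\text{on }[\tau'+2r,1-\tau'-2r]^2.
\end{equation}

\emph{Step 1: strips.} Let $x_0\in[\tau'+r,1-\tau'-r]$, and let $I\subset[x_0-r,x_0+r]$ have length at least $M$. By (\ref{apriori}), $\hat\mu(I\times[0,1])\le C_0|I|$. Since $|\partial_xp_\delta|\le Cp_\delta$ for $x\in[\tau,1-\tau]$, the weights $h/\bar p_\delta$ at $(x,y)$ and at $(x_0,y)$ agree up to a factor $1+O(\theta)$ for $x\in I$. Lemmas \ref{lem:score}(ii) and \ref{lem:rearr}(i) therefore give
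\[
\av_I\langle\xi,\nabla_I\xi\rangle\le C\theta\sigma_I(\|\xi\|^2)+C\e^2L^{10}.
\]
By Lemma \ref{lem:score}(i), the average of $\|\xi\|^2$ over $[x_0-r,x_0+r]$ is at most $C\e^2/r$. Rescale this interval to $[-1,1]$ and apply Lemma \ref{lem:local}(i). For $M\le b\le r$ we obtain
\begin{equation}\label{strip}
\av_{[x_0-b,x_0+b]}\int_0^1\sum_\delta\xi_\delta^2\,dy\le S_1^2:=Cn^\alpha L^{\nu+6}\e^2.
\end{equation}
The error $g_1(x)=\xi_{11}(x,y)+\xi_{10}(x,y)$ of the first marginal thus has mean square at most $2S_1^2$ over these intervals. The same holds for horizontal strips and the error $g_2(y)$ of the second marginal.

\emph{Step 2: rectangles.} Let $(x_0,y_0)$ lie in the square of (\ref{improved}), and let
\begin{equation}\label{sides}
0<b,\ell\le r,\qquad b\ell=ML^9.
\end{equation}
Then $b,\ell\ge2M$. Let $R=I\times J$ lie in $(x_0,y_0)+[-r,r]^2$, with $|I|\ge b$ and $|J|\ge\ell$. We have $|g|\le M\le\theta|R|$ on its closure, and $\hat\mu(R)\le C_0|R|$. With $e_\delta=(-1)^{\delta_1+\delta_2}$, any rearrangement in $R$ satisfies
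\begin{equation}\label{signs}
v_\delta=e_\delta v_{11},\qquad\text{while}\qquad e_\delta\xi_\delta=g-(1-\delta_2)g_1-(1-\delta_1)g_2.
\end{equation}
On $R$ we have $\bar p=p$, and $h\sum_\delta1/p_\delta$ is bounded above and below, and constant up to a factor $1+O(\theta)$. For the marginal terms we use
\[
|v_{11}|(|g_1|+|g_2|)\le\theta v_{11}^2+(g_1^2+g_2^2)/\theta,
\]
together with Step 1, applied at the midpoints of $I$ and $J$. Lemmas \ref{lem:score}(ii) and \ref{lem:rearr}(ii) then give
\[
\av_R(g\,\nabla_I\nabla_Jg)\le C\theta(\sigma_I\otimes\sigma_J)(g^2)+CL^9S_1^2.
\]
Rescale the window to $[-1,1]^2$ and apply Lemma \ref{lem:local}(ii). By (\ref{strip}), the two suprema in that lemma are at most $S_1^2/r$. Using (\ref{signs}) once more, we find that, for every $\delta$ and all $b,\ell$ satisfying (\ref{sides}),
\begin{equation}\label{rect}
\av_{[x_0-b,x_0+b]\times[y_0-\ell,y_0+\ell]}\xi_\delta^2\le S_2^2:=Cn^{2\alpha}L^{2\nu+16}\e^2.
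\end{equation}

\emph{Step 3: points.} We use a local form of the combination (\ref{kernel}). Choose an integer $N$ with $2^{-N}r\asymp M/L$, so that $N\le CL$. For $0\le j,k\le N$ let $s_j$ and $t_k$ be independent and uniform on $x_0-r(2^{-j-1},2^{-j})$ and $y_0-r(2^{-k-1},2^{-k})$, respectively. The staircase
\[
\bigcup_{j+k=N}[0,s_j]\times[0,t_k]
\]
lies in $[0,x_0]\times[0,y_0]$, and omits an area of at most $C2^{-N}(r+Nr^2)\le CM/L$. Its $\hat\mu$-mass is at most $\hat F_n(x_0,y_0)$, so inclusion and exclusion give
\[
g(x_0,y_0)\ge\sum_{j+k=N}g(s_j,t_k)-\sum_{j+k=N-1}g(s_j,t_k)-CM/L.
\]
Each of these $2N+1$ points is uniform on a rectangle of area at least $cML^{-\nu-1}$. Since $2^{-j-k}r^2\le ML^9\le r^2$, that rectangle lies in one of the rectangles of (\ref{rect}). Averaging over the $s_j$ and $t_k$, we get
\[
g(x_0,y_0)\ge-CL^{1+(\nu+10)/2}S_2-CM/L.
\]
Reflected staircases give the same lower bound for the other three $\xi_\delta$. Since $\sum_\delta\xi_\delta=0$, upper bounds follow as well. This proves (\ref{improved}).

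By Lemma \ref{lem:score}(i), (\ref{apriori}) holds with $\tau'=\tau$ and $M=n^{-1/7}$. As long as $M\ge4Cn^\alpha L^{3\nu/2+14}\e$, (\ref{improved}) allows us to halve $M$ while increasing $\tau'$ by $2r$. At most $L$ such steps occur, and $2rL\le\tau$. We end with
\[
\max_\delta\sup_Q|\xi_\delta|\le Cn^{-1/3+\alpha}L^{3\nu/2+16}.
\]
This proves (i), since $\alpha\to0$. In case (ii), $n^\alpha$ is bounded and $3\nu/2+16\le30/\beta-\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SMLE}]
Let $R=z+(-b,b]^2$, $M=n^{-1/3}L^{30}$ and
\[
\psi(x,y)=k'\bigl((z_1-x)/b\bigr)\,k'\bigl((z_2-y)/b\bigr).
\]
By Theorem \ref{th:MLE} we may assume that $\Omega_n$ occurs and that $|\xi_\delta|\le M$ on a neighborhood of $z$. Integration by parts gives $\hat f_{n,b}(z)-f_b(z)=b^{-4}\int\psi g$.

For small $c$, the functions $F^\pm=F_0\pm cb^2\psi$ are distribution functions with positive densities, and their restrictions to $R$ have the same marginals as $\mu_0|_R$. Rearrange $\hat F_n$ as in the proof of Lemma \ref{lem:rearr}(ii), but with the copula of $F^\pm$ on $R$. The corresponding function $\Psi$ has a bounded gradient, so $F^*=F^\pm+O(M)$ and $v_{11}=\mp cb^2\psi+O(M)$ on $R$.

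Let $Z_n=\PP_n(e_\delta\psi/p_\delta)$, which has mean zero. The function $v_\delta/\hat p_\delta\pm cb^2e_\delta\psi/p_\delta$ belongs to $\mathcal G_R-\mathcal G_R$ and is bounded by $CM1_R$. So (\ref{noise}) gives
\[
(\PP_n-P)(v/\hat p)=\mp cb^2Z_n+O(b^2M^2).
\]
Moreover,
\[
P(v/\hat p)=-\int h\sum_\delta\frac{v_\delta\xi_\delta}{\hat p_\delta}
=\pm cb^2\int h\psi\sum_\delta\frac{e_\delta\xi_\delta}{p_\delta}+O(b^2M^2).
\]
Optimality of $\hat F_n$ gives $\PP_n(v/\hat p)\ge0$ for both signs. Hence
\[
\int h\psi\sum_\delta\frac{e_\delta\xi_\delta}{p_\delta}=Z_n+O(M^2).
\]
Replacing $h/p_\delta$ by its value at $z$ changes the left side by $O(b^3M)$. The marginal terms in (\ref{signs}) then drop out, since $\psi$ integrates to zero in each variable. Thus
\[
w(z)\int\psi g=Z_n+O(M^2+b^3M)=Z_n+o(b/\sqrt n).
\]
Finally, $Z_n$ is an average of $n$ independent, uniformly bounded variables with variance $\int\psi^2w\sim b^2w(z)\{\int k'^2\}^2$. Since $nb^2\to\infty$, the Lindeberg--Feller theorem completes the proof.
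\end{proof}

\end{document}
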